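\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Nonlinear wave interactions in three dimensions\\ beyond the gradient catastrophe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Curr\`o, Manganaro and Pavlov described the interaction of $N$ waves ruled by the system $b_t=(ab)_x$, $a_y=(-1/b)_x$ by means of two commuting chromatography flows, as long as the solution is smooth. We remove this restriction. For bounded measurable data, whose Riemann invariants range in disjoint intervals but need not be close to constants, a minimax rule selects a solution of the generalized hodograph equations which is a weak solution of both flows in the whole space. For localized pulses we prove that triple collisions occupy a bounded region, and we compute each emerging wave, shocks included, in each of its $2(N-1)$ sectors. The amplitude of a wave decays like the distance to the power $-1/2$, except near one line where the power is $-1/3$. Both rates are sharp.
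\end{abstract}

\section{Introduction}

The collision of simple waves is one of the few nonlinear processes that can be followed exactly. For homogeneous $2\times2$ hyperbolic systems in two independent variables the hodograph transformation linearizes the equations \cite{CF}, and the change suffered by each wave can be expressed through the initial data \cite{CFM13}. With more than two fields Riemann invariants usually do not exist. Diagonal semi-Hamiltonian systems are an exception, and the generalized hodograph method provides their general solution \cite{Tsarev}. On this basis the interaction of $N$ simple waves in chromatography was described in \cite{CFM15}.

Curr\`o, Manganaro and Pavlov \cite{CMP} carried this analysis to three independent variables. They used the commuting chromatography systems \cite{FT,Pavlov}
\begin{equation}\label{flows}
R^k_t=(a+R^k)R^k_x,\qquad R^k_y=\frac{1}{bR^k}R^k_x\qquad(k=1,\dots,N),
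\end{equation}
where
\begin{equation}\label{ab}
a=\sum_{j=1}^N R^j,\qquad b=\prod_{j=1}^N R^j ,
\end{equation}
whose common solutions satisfy
\begin{equation}\label{hydro}
b_t=(ab)_x,\qquad a_y=\left(-\frac1b\right)_x .
\end{equation}
They determined the arbitrary functions of the hodograph solution from data on a curve and computed the distortion of the simple waves leaving the collision region. Their description requires the solution to be smooth, which they secure by taking small data and a finite range of $x$. It also refers to one fixed ordering of the characteristic families.

Both limitations are serious, because every nonconstant localized pulse breaks and the ordering depends on the direction. Indeed, with data on the $y$-axis, the evolution in the direction $(x,t)$ has characteristic speeds $-bR^k[x+(a+R^k)t]$. Two of them coincide when $x+(a+R^j+R^k)t=0$, and genuine nonlinearity fails when $x+(a+2R^k)t=0$.

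Each system in (\ref{flows}) belongs to Temple's class \cite{Temple}. For one strictly hyperbolic flow of this class, global weak solutions are known for bounded data in the genuinely nonlinear case \cite{BG}, and for data of bounded variation without convexity \cite{Bianchini}. These results do not cover the resonant directions, and they do not give a function of three variables that solves two flows at once. Problems with several times have been treated by Hopf--Lax formulas \cite{LR,BLN}. Without convexity, however, even scalar commuting Hamilton--Jacobi equations may have no common viscosity solution \cite{DZ}. They do have a common minimax solution, as shown by Cardin and Viterbo \cite{CV} with the selector of Chaperon and Sikorav \cite{Chaperon} (see also \cite{Roos}). In three dimensions, global smooth $N$ wave solutions have been obtained from linearly degenerate reductions \cite{FKK}, in which waves do not break.

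Here our aim is to describe the interactions ruled by (\ref{flows}) in the whole space, through and after the formation of shocks. We borrow two ideas: the potential depending on a spectral parameter, from Mart\'{\i}nez Alonso and Shabat \cite{MAS}, and the minimax selection, from the scalar theory just quoted. For (\ref{flows}) the potential is a polynomial with $N$ unknown coefficients. We impose one minimax condition for each family and show that these $N$ coupled conditions have exactly one solution at every point. We are not aware of an earlier construction of this kind for commuting systems.

The plan is as follows. In section \ref{sec2} the global solution is constructed (Theorem \ref{th1}). In section \ref{sec3} it is used to locate the waves generated by a localized pulse and to compute their distortion and decay (Theorem \ref{th2}). In section \ref{sec4} we prove an entropy inequality in the wedge $x,t\ge0$ and work out an example with $N=3$. Section \ref{sec5} contains final remarks.

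\section{Initial/boundary value problems in the large}\label{sec2}

We write $X=(x,y,t)$ and fix pairwise disjoint compact intervals $I_1,\dots,I_N$, numbered from left to right, none of which contains $0$. The letters $C,c$ denote positive constants independent of $X$.

First we put (\ref{flows}) in conservative form. With a real parameter $\zeta$, let
\begin{equation}\label{omega}
g(\zeta;R)=\prod_{j=1}^N\Big(1-\frac{\zeta}{R^j}\Big),\qquad
\theta(\zeta)=\dd y+b\zeta\,[\dd x+(a+\zeta)\dd t],\qquad \omega=g\,\theta .
\end{equation}
Differentiation gives
\[
\dd\omega=\sum_{k=1}^N\frac{\zeta}{(R^k)^2}\prod_{j\ne k}\Big(1-\frac{\zeta}{R^j}\Big)\;\dd R^k\wedge\theta(R^k).
\]
Thus a $C^1$ function with $R^k\in I_k$ solves (\ref{flows}) if and only if $\omega$ is closed for all $\zeta$. A measurable $R$ with $R^k\in I_k$ will be called a \emph{weak solution} if $\dd\omega=0$ in the sense of distributions for all $\zeta$. The coefficients of $\zeta$ and $\zeta^N$ in $\omega$ are
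\[
b\,\dd x+ab\,\dd t+(\cdots)\,\dd y,\qquad (-1)^{N-1}\big(a\,\dd x-b^{-1}\dd y\big)+(\cdots)\,\dd t ,
\]
so every weak solution gives a weak solution $(a,b)$ of (\ref{hydro}). The coefficients of $\zeta^0$, $\zeta^{N+1}$, $\zeta^{N+2}$ are $\dd y$, $(-1)^N\dd x$, $(-1)^N\dd t$. We therefore look for a potential of $\omega$ in the form
\begin{equation}\label{Phi}
\Phi(\zeta;X)=y+\sum_{i=1}^N u_i(X)\zeta^i+(-1)^N\big(x\zeta^{N+1}+t\zeta^{N+2}\big).
\end{equation}

Let $\Gamma(\alpha)=(x_0(\alpha),y_0(\alpha),t_0(\alpha))$, $\alpha\in\R$, be a Lipschitz curve with $\Gamma(0)=0$. On it we assign Borel functions $\cR^k(\alpha)$, each with values in a compact subset of the interior of $I_k$. The integral of $\omega$ along $\Gamma$ is
\begin{equation}\label{F}
F(\zeta,\alpha)=\int_0^\alpha g(\zeta;\cR)\,\big\{y_0'+b\zeta\,[x_0'+(a+\zeta)t_0']\big\}\,\dd\tau ,
\end{equation}
with $a,b$ evaluated at $\cR(\tau)$. It is a polynomial of the form (\ref{Phi}) with $X=\Gamma(\alpha)$. We make the following assumption of noncharacteristic type.

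\medskip\noindent
(H) \emph{For almost every $\tau$ the integrand in (\ref{F}) belongs to a fixed compact convex set $\cK$ of polynomials of degree at most $N+2$. Each member of $\cK$ has exactly one zero in every $I_k$, and this zero is simple and interior.}
\medskip

Assumption (H) always holds for $\Gamma(\alpha)=(0,\alpha,0)$, which is the curve used for wave interactions in \cite{CMP}. In that case the closed convex hull of the integrands consists of polynomials of degree at most $N$ which have opposite signs at the two ends of each $I_k$. If the $I_k$ lie in $(0,\infty)$, (H) also holds for every curve with $x_0',y_0',t_0'\ge0$ and $x_0'+y_0'+t_0'=1$. The signs at the ends are the same as before, and the coefficients of $\zeta^{N+2}$ and $\zeta^{N+1}$ are never of opposite signs. By Descartes' rule there are at most $N+1$ positive zeros, which leaves no room for three zeros in one interval.

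\paragraph{The crossing level.}
Consider the strip $S_k=I_k\times\R$ of the $(\zeta,\alpha)$-plane. We say that a continuum (a compact connected set) \emph{crosses} $S_k$ if it lies in $S_k$ and meets both sides. For any polynomial $\Phi$ of degree at most $N+2$ we put
\begin{equation}\label{ck}
f(\zeta,\alpha)=\Phi(\zeta)-F(\zeta,\alpha),\qquad c_k(\Phi)=\sup_\gamma\,\min_\gamma f ,
\end{equation}
where $\gamma$ runs over the paths crossing $S_k$. We shall use two standard facts of plane topology \cite{Newman}. Two paths in a rectangle whose end points alternate on the boundary must meet. If a compact subset of a rectangle contains no continuum meeting both vertical sides, then its complement contains a path joining the horizontal sides.

\medskip\noindent
(P1) \emph{The level set $\{f=\lambda\}$ contains a continuum crossing $S_k$ if and only if $\lambda=c_k(\Phi)$.}
\medskip

By (H), on the two sides of $S_k$ the function $f$ is strictly monotone in $\alpha$, in opposite senses, and takes all real values. It follows that
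\begin{equation}\label{cross}
\min_{K_1}f\le\max_{K_2}f
\end{equation}
for any two crossing paths. Otherwise they would be disjoint, although their end points alternate. Every neighbourhood of a crossing continuum contains a crossing path, so (\ref{cross}) extends to continua. Hence $c_k$ is finite, and a level set containing a crossing continuum must have level $c_k$.

Conversely, suppose that $\{f=c_k\}$ contains no crossing continuum. Since $F(\cdot,\alpha)/\alpha\in\cK$, the polynomial $(c_k-f)/\alpha$ is as close to $\cK$ as we please when $|\alpha|$ is large. Therefore, in a tall rectangle $I_k\times[-T,T]$, the function $f-c_k$ has exactly one zero on each horizontal side, and diagonally opposite corners carry the same sign. There is a path joining the horizontal sides on which $f-c_k$ does not vanish. We prolong it along these sides to the two corners which carry its sign. This gives a crossing path on which $f>c_k$ throughout, or $f<c_k$ throughout. The first case contradicts (\ref{ck}) and the second contradicts (\ref{cross}). Thus (P1) is proved.

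\paragraph{Determination of the potential.}
We define the coefficients $u=(u_1,\dots,u_N)$ in (\ref{Phi}) by the $N$ equations
\begin{equation}\label{rule}
c_k\big(\Phi(\cdot\,;X)\big)=0\qquad(k=1,\dots,N).
\end{equation}
By (\ref{ck}), the difference $c_k(\tilde\Phi)-c_k(\Phi)$ lies between the minimum and the maximum of $\tilde\Phi-\Phi$ on $I_k$. So there are points $\zeta_k\in I_k$ with
\begin{equation}\label{mean}
c_k(\tilde\Phi)-c_k(\Phi)=(\tilde\Phi-\Phi)(\zeta_k).
\end{equation}
The matrices $(\zeta_k^{\,i})_{k,i=1}^N$ with $\zeta_k\in I_k$ form a compact family of invertible matrices. Hence, for fixed $X$, the map $u\mapsto(c_1,\dots,c_N)$ is bi-Lipschitz from $\R^N$ into $\R^N$. Its image is closed, and it is open by invariance of domain. Therefore (\ref{rule}) has exactly one solution for every $X$.

From now on $\Phi(\zeta;X)$ denotes this solution. Relation (\ref{mean}) shows that
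\begin{equation}\label{zero}
\Phi(\cdot\,;\tilde X)-\Phi(\cdot\,;X)\ \text{ has a zero in each }I_k .
\end{equation}
With the same matrices this gives $|u(\tilde X)-u(X)|\le C|\tilde X-X|$. The zero set of $F(\zeta,\alpha_0)-F(\zeta,\alpha)$ contains the line $\alpha=\alpha_0$, so (P1) yields
\begin{equation}\label{trace}
\Phi(\zeta;\Gamma(\alpha))=F(\zeta,\alpha).
\end{equation}
If the data are replaced by others satisfying (H), each $c_k(\Phi)$ changes by at most $\sup_{S_k}|\tilde F-F|$. Consequently
\begin{equation}\label{stab}
\sup_{\R^3}|\tilde u-u|\le C\max_k\,\sup_{S_k}|\tilde F-F| ,
\end{equation}
where $C$ depends only on the intervals.

\paragraph{Singular points.}
Next we must prove that $\dd\Phi$ has the form (\ref{omega}). This needs more than (\ref{zero}), since the three partial derivatives of $\Phi$ must vanish at the \emph{same} point of $I_k$.

Let $E$ be the Borel set of those $\alpha$ at which $F$ is differentiable in $\alpha$, with derivative equal to the integrand of (\ref{F}) and belonging to $\cK$. Its complement is null. Given $X$, we call $(\zeta,\alpha)\in S_k$ a \emph{singular point} if
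\begin{equation}\label{sing}
f=f_\zeta=0\ \text{ at }(\zeta,\alpha),\qquad\text{and either }\alpha\notin E\text{ or }F_\alpha(\zeta,\alpha)=0 .
\end{equation}
For $\alpha\in E$ the last equality means $\zeta=\cR^k(\alpha)$.

\medskip\noindent
(P2) \emph{Let $X\notin\Gamma$ and let $\zeta_-<\zeta_+$ be points of $I_k$. Suppose that each of $f(\zeta_-,\cdot)$, $f(\zeta_+,\cdot)$ vanishes exactly once, and that they change sign in opposite senses. Then there is a singular point in $[\zeta_-,\zeta_+]\times\R$. In particular there is one in $S_k$.}
\medskip

Consider first a zero $(\zeta_0,\alpha_0)$ of $f$ which is not singular. If $f_\zeta\ne0$ there, then $(f,\alpha)$ are local topological coordinates. Otherwise $\alpha_0\in E$ and $f_\alpha\ne0$. The polynomial $f(\cdot,\alpha_0)$ is not identically zero, because $X\ne\Gamma(\alpha_0)$. Hence
\[
f(\zeta_0+z,\alpha_0+s)=z^\nu h(z)+s\,v(z,s),\qquad h(0)\ne0,\quad v(0,0)\ne0,
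\]
where $h$ is a polynomial and $v$ is a polynomial in $z$ with coefficients continuous in $s$. The function $\xi=z|h/v|^{1/\nu}$ has a continuous positive $z$-derivative near the origin. So $(\xi,s)$ are local topological coordinates, and $f=v\,(s\pm\xi^\nu)$. In both cases the zero set is locally a simple arc across which $f$ changes sign. We orient it so that $f>0$ on its left.

Now let $K$ be a crossing continuum in $\{f=0\}$. It meets the lines $\zeta=\zeta_\pm$ only at the two zeros $P_\pm$. The part of $K$ between these lines is connected, since it is the image of $K$ under the continuous map which collapses the outer parts to $P_\pm$. If this part contained no singular point, it would lie in an oriented one dimensional manifold and would contain an arc from $P_-$ to $P_+$. By the assumption on the signs, the orientation points into the substrip at both $P_-$ and $P_+$, or out of it at both. This is impossible for an arc, and (P2) follows.

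\medskip\noindent
(P3) \emph{For almost every $X$, $\Phi$ is differentiable at $X$ and $\dd\Phi(\zeta;X)=0$ for every singular point $(\zeta,\alpha)$.}
\medskip

Differentiability is Rademacher's theorem, and $\Gamma$ is a null set. Let $s$ be one of the coordinates $x,y,t$. Let $B$ be the set of differentiability points $X\notin\Gamma$ which have a singular point with $\Phi_s(\zeta;X)\ne0$. It is the projection of a Borel set, hence it is measurable \cite{Kechris}. By Fubini's theorem it suffices to show that $B$ meets each line parallel to the $s$-axis in a null set.

Fix such a line, write $f=f(\zeta,\alpha,s)$, and consider the triples $(\zeta,\alpha,s)$ just described. They can be divided into countably many pieces, each contained in a compact box, so that on each piece the following holds for some integers $\nu\ge2$ and $n\ge1$:
\begin{itemize}
\item[(a)] $\partial_\zeta^{\nu-1}f=0$ on the piece, and $|\partial_\zeta^\nu f|\ge1/n$ on the box;
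\item[(b)] $|\Phi(\zeta;\tilde s)-\Phi(\zeta;s)|\ge|\tilde s-s|/n$ for any two triples $(\zeta,\alpha,s)$, $(\tilde\zeta,\tilde\alpha,\tilde s)$ of the piece.
\end{itemize}
Here $\nu$ is the multiplicity of the zero $\zeta$, and (b) comes from $\Phi_s\ne0$. Take two triples of one piece and denote differences by $\Delta$. The coefficients of $f$ are Lipschitz in $(\alpha,s)$, so (a) gives $|\Delta\zeta|\le C(|\Delta\alpha|+|\Delta s|)$. Since $f(\cdot,\tilde\alpha,\tilde s)$ has a multiple zero at $\tilde\zeta$, we have $|f(\zeta,\tilde\alpha,\tilde s)|\le C|\Delta\zeta|^2$. Subtracting $f(\zeta,\alpha,s)=0$ and using (b), we obtain
\[
|\Delta s|/n\le|F(\zeta,\tilde\alpha)-F(\zeta,\alpha)|+C\big(|\Delta\alpha|^2+|\Delta s|^2\big).
\]
After a further subdivision the term $C|\Delta s|^2$ is absorbed on the left. Then, on each piece, $s$ is a Lipschitz function of $\alpha$. By (\ref{sing}), $\Delta s=o(\Delta\alpha)$ at every $\alpha\in E$. A Lipschitz function whose derivative vanishes almost everywhere on a set maps that set onto a null set. This proves (P3).

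\medskip
At a point $X\notin\Gamma$ as in (P3), choose by (P2) a singular point $(R^k,\alpha_k)$ in each strip. Every component of $\dd\Phi-\omega(\zeta;R)$ is a polynomial of degree at most $N$ which vanishes at $0,R^1,\dots,R^N$. Hence
\begin{equation}\label{dPhi}
\dd\Phi=\omega(\zeta;R),\qquad\text{in particular}\quad\Phi_y=g(\zeta;R).
\end{equation}
It follows that $R$ is measurable and that, for almost every $X$, \emph{all} singular points in $S_k$ have $\zeta=R^k(X)$. Moreover, we can eliminate $u$ from (\ref{sing}) by taking the divided difference of $\Phi/\zeta$ with nodes $R^1,\dots,R^N,R^k$. This gives
\begin{equation}\label{hodo}
x+(a+R^k)t+\frac{y}{bR^k}=(-1)^N\frac{\partial}{\partial R^k}\sum_{j=1}^N\frac{F(R^j,\alpha_j)}{R^j\prod_{l\ne j}(R^j-R^l)} ,
\end{equation}
where the derivative is taken at fixed $\alpha_1,\dots,\alpha_N$. These are the generalized hodograph equations of \cite{Pavlov,CMP}. After breaking they have several solutions, and (\ref{rule}) selects among them.

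\paragraph{Continuous data and classical solutions.}
If $\cR$ is continuous and $\Gamma$ is $C^1$, then $E=\R$ and $R^k=\cR^k(\alpha_k)$. For any $\alpha$, by (\ref{trace}), the polynomial $f(\cdot,\alpha_k)$ equals $\Phi(\cdot\,;X)-\Phi(\cdot\,;\Gamma(\alpha))-(\alpha_k-\alpha)p$ with $p\in\cK$. It has a multiple zero in $I_k$, whereas $|p|+|p_\zeta|\ge c$ there. Therefore
\begin{equation}\label{dep}
|\alpha_k-\alpha|\le C|X-\Gamma(\alpha)| ,
\end{equation}
and the data are attained continuously.

Finally let $\Gamma$ be the $y$-axis. Suppose that (\ref{flows}) has a $C^1$ solution with the given data and with $R^k\in I_k$ near a plane strip
\[
\Sigma=\{(sx_*,y,st_*):0\le s\le1,\ y\in\R\}.
\]
The primitive $\Phi^{\rm cl}$ of $\omega$ on $\Sigma$ which vanishes at the origin has the form (\ref{Phi}) and equals $F$ on $\Gamma$. For fixed $\zeta$ it is constant along the solutions of
\[
\frac{\dd y}{\dd s}=-b\zeta\,[x_*+(a+\zeta)t_*].
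\]
The right hand side is bounded and locally Lipschitz. So the solution through $X\in\Sigma$ reaches $\Gamma$ at a point $\beta(\zeta)$ which depends continuously on $\zeta$, and $\Phi^{\rm cl}(\zeta;X)=F(\zeta,\beta(\zeta))$. The graph of $\beta$ crosses every strip $S_k$, whence $\Phi^{\rm cl}=\Phi$ by (P1). We have proved the following result.

\begin{theorem}\label{th1}
Assume {\rm(H)}. For every $X\in\R^3$ there is exactly one polynomial (\ref{Phi}) such that the set $\{\Phi=F\}$ contains, for each $k$, a continuum crossing $S_k$. It is the solution of (\ref{rule}), and its coefficients are Lipschitz on $\R^3$. Moreover:
\begin{itemize}
\item[(i)] The zeros $R^k\in I_k$ of $\Phi_y$ form a weak solution of both systems (\ref{flows}) in $\R^3$, and (\ref{ab}) is a weak solution of (\ref{hydro}) in $\R^3$. Equations (\ref{dPhi}) and (\ref{hodo}) hold almost everywhere.
\item[(ii)] The data are attained in the sense of (\ref{trace}), and the stability estimate (\ref{stab}) holds. For continuous data on a $C^1$ curve, $R^k=\cR^k(\alpha_k)$ almost everywhere, with $\alpha_k$ satisfying (\ref{dep}).
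\item[(iii)] For data on the $y$-axis, $\Phi$ is the potential of the classical solution on every strip $\Sigma$ on which the latter exists.
\end{itemize}
\end{theorem}

\section{$N$ wave interactions}\label{sec3}

We now take $\Gamma(\alpha)=(0,\alpha,0)$ and consider a localized pulse,
\begin{equation}\label{pulse}
R^k(0,y,0)=\cR^k(y),\qquad \cR^k(y)=\bar R^k\quad\text{for }y\notin[0,L],
\end{equation}
where the $\bar R^k$ are constants. This includes both problems studied in \cite{CMP}: $N$ waves starting from one interval, and one wave running into $N-1$ others.

A bar denotes evaluation at $\bar R$. We introduce
\[
\Omega_j(\alpha)=\int_0^\alpha\prod_{l=1}^N\Big(1-\frac{\bar R^j}{\cR^l(\tau)}\Big)\dd\tau,\qquad m_j=\Omega_j(L),\qquad
\eta(\zeta)=y+\bar b\zeta\,[x+(\bar a+\zeta)t].
\]
The integrals $\Omega_j$ are those of \cite{CMP}. They vanish for $\alpha\le0$ and equal $m_j$ for $\alpha\ge L$. We also need the polynomials
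\[
\ell_j(\zeta)=\frac{\zeta\,\bar g(\zeta)}{A_j(\zeta-\bar R^j)},\qquad A_j=-\prod_{l\ne j}\Big(1-\frac{\bar R^j}{\bar R^l}\Big),
\]
which satisfy $\ell_j(0)=0$ and $\ell_j(\bar R^i)=\delta_{ij}$. Both $F-\alpha\bar g$ and $\Phi-\bar g\eta$ have degree at most $N$ and vanish at $\zeta=0$. By interpolation,
\begin{equation}\label{fpulse}
f=\bar g(\zeta)\big(\eta(\zeta)-\alpha\big)+\varrho,\qquad
\varrho=\sum_{j=1}^N\big(q_j(X)-\Omega_j(\alpha)\big)\ell_j(\zeta),
\end{equation}
where $q_j(X)=\Phi(\bar R^j;X)$. For the constant data $\bar R$ the potential is $\bar g\eta$. So (\ref{stab}) shows that the $q_j$ are bounded on $\R^3$. There is therefore a constant $M$ with $|\varrho|+|\varrho_\zeta|\le M$ on all the strips and for all $X$.

The position and the width of the $k$th wave will be measured by
\begin{equation}\label{width}
\eta_k=\eta(\bar R^k),\qquad \kappa_k=\bar b\,[x+(\bar a+2\bar R^k)t],\qquad w_k=1+|\kappa_k|^{1/2}+|t|^{1/3}.
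\end{equation}
Note that $w_k$ does not depend on $y$, and that
\[
\eta(\bar R^k+z)=\eta_k+\kappa_kz+\bar b\,tz^2 .
\]
We put $\epsilon_k=1$ if $\eta_k>0$ and $\epsilon_k=0$ otherwise.

Let us call $\zeta\in I_k$ \emph{free} if $|\bar g(\zeta)|\operatorname{dist}(\eta(\zeta),[0,L])>M$. For such $\zeta$, the function $f/\bar g$ has the sign of $\eta-\alpha$ when $0\le\alpha\le L$. On the two remaining half-lines it is affine in $\alpha$ with slope $-1$. So it vanishes exactly once, passing from positive to negative values. Since $\bar g$ changes sign at $\bar R^k$, (P2) shows that \emph{there is a singular point between any two free points lying on opposite sides of $\bar R^k$}. We apply this remark twice, for $X\notin\Gamma$, using $c|z|\le|\bar g(\bar R^k+z)|\le C|z|$ on $I_k$.

First we estimate the amplitude. Let $\delta=D/w_k$ with $D\ge1$, and let $w_k\ge3$. All norms on the cubic polynomials are equivalent, so for either sign
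\[
\max_{0\le\pm z\le\delta}|z\,\eta(\bar R^k+z)|\ge c\big(|\kappa_k|\delta^2+|t|\delta^3\big)\ge cD^2/27 .
\]
We fix $D$ large. Whenever $w_k$ is so large that $\bar R^k\pm\delta\in I_k$, there are then free points within distance $\delta$ on both sides of $\bar R^k$. The singular point between them has $\zeta=R^k$ for almost every $X$. Hence
\begin{equation}\label{upper}
|R^k-\bar R^k|\le C/w_k\quad\text{almost everywhere},
\end{equation}
the estimate being trivial where $w_k$ is bounded.

Next we locate the wave. Now let $\delta=\delta_0/w_k$, where $\delta_0$ is so small that $\bar R^k+z\in I_k$ and $|\bar g_\zeta|\ge c$ for $|z|\le\delta_0$. For $|z|\le\delta$ we have
\[
|\eta-\eta_k|+|\bar g\,\eta_\zeta|\le C_1w_k .
\]
Suppose that $|\eta_k|>C_0w_k$, with $C_0$ large. Then both points $\bar R^k\pm\delta$ are free, and there is a singular point between them. At this point
\[
0=f_\zeta=\bar g_\zeta\,(\eta-\alpha)+\bar g\,\eta_\zeta+\varrho_\zeta ,
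\]
so that $|\alpha-\eta_k|\le C_2w_k$, with $C_2$ independent of $C_0$. If $C_0>C_2+L$, we find $\alpha>L$ when $\eta_k>0$ and $\alpha<0$ when $\eta_k<0$. In both cases $\alpha\in E$ and $\zeta=\bar R^k$, and $f=0$ reads $q_k=\Omega_k(\alpha)$. By continuity the conclusion extends to $X\in\Gamma$. Thus
\begin{equation}\label{outside}
q_k=\epsilon_km_k\quad\text{outside the layer}\quad\cW_k=\{X:|\eta_k|\le C_0w_k\}.
\end{equation}
By (\ref{dPhi}), $\partial_yq_k=g(\bar R^k;R)$. Therefore $R^k=\bar R^k$ outside $\cW_k$. Furthermore $q_k$ passes from $0$ to $m_k$ on an interval of $y$ of length $2C_0w_k$, while $|\partial_yq_k|\le C|R^k-\bar R^k|$. Together with (\ref{upper}) this gives, for almost every $(x,t)$,
\begin{equation}\label{decay}
\frac{c\,|m_k|}{w_k}\le\operatorname*{ess\,sup}_y|R^k-\bar R^k|\le\frac{C}{w_k}.
\end{equation}

The space is now divided into regions of three kinds.

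\begin{description}
\item[Constant states.] Outside all the layers, $R=\bar R$.

\item[Collision regions.] The quadratic polynomial $\eta$ is determined by three of its values, so any three of the linear forms $\eta_k$ are independent. Also $w_k\le C(1+|X|^{1/2})$. Hence the intersection of three layers is bounded, and $\cW_j\cap\cW_k$ lies within distance $C(1+|X|^{1/2})$ of the line $\eta_j=\eta_k=0$.

\item[Single wave regions.] Let $X$ belong to $\cW_k$ and to no other layer. Then $R^j=\bar R^j$ and $q_j=\epsilon_jm_j$ for $j\ne k$. The polynomial $\ell_k$ is positive on $I_k$, and (\ref{fpulse}) becomes $f=\ell_k\,(q_k-\Psi_k)$, where
\begin{equation}\label{Psi}
\Psi_k(\zeta,\alpha)=\Omega_k(\alpha)+A_k(\zeta-\bar R^k)\left[\frac{\alpha-\eta(\zeta)}{\zeta}+\sum_{j\ne k}\frac{\Omega_j(\alpha)-\epsilon_jm_j}{A_j(\zeta-\bar R^j)}\right].
\end{equation}
This function contains no unknowns. It is strictly monotone, in opposite senses, on the sides of $S_k$, and its level set $\{\Psi_k=q_k\}$ contains a crossing continuum. The argument which gave (\ref{cross}) now yields
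\begin{equation}\label{single}
q_k=\sup_\gamma\,\min_\gamma\Psi_k,\qquad \partial_yq_k=\Big(1-\frac{\bar R^k}{R^k}\Big)\prod_{j\ne k}\Big(1-\frac{\bar R^k}{\bar R^j}\Big).
\end{equation}
At a singular point $\partial_\zeta\Psi_k=0$. Multiplying this equation by $\zeta^2/(A_k\bar R^k)$ and putting $\zeta=R^k$, we get
\begin{equation}\label{simple}
y+bR^k\,[x+(a+R^k)t]=\alpha_k+\Lambda_k(R^k,\alpha_k),
\end{equation}
where $a=\bar a-\bar R^k+R^k$, $b=\bar b\,R^k/\bar R^k$ and
\begin{equation}\label{Lambda}
\Lambda_k(\zeta,\alpha)=\zeta^2\sum_{j\ne k}\frac{\epsilon_jm_j-\Omega_j(\alpha)}{(\zeta-\bar R^j)^2}\prod_{l\ne j,k}\frac{\bar R^l}{\bar R^l-\bar R^j}.
\end{equation}
\end{description}

On the plane $\eta_k=0$ we have
\[
\eta_j=\bar b\,(\bar R^j-\bar R^k)\,[x+(\bar a+\bar R^j+\bar R^k)t].
\]
So the $N-1$ collision lines cut this plane into $2(N-1)$ sectors, each with its own set of values $\epsilon_j$. We summarize.

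\begin{theorem}\label{th2}
For data (\ref{pulse}), the solution of Theorem \ref{th1} has the following properties.
\begin{itemize}
\item[(i)] $R^k=\bar R^k$ outside the layer $\cW_k$, and the amplitude of the $k$th wave satisfies (\ref{decay}).
\item[(ii)] Outside a bounded set at most two waves are present at any point. The waves $j$ and $k$ overlap only within distance $C(1+|X|^{1/2})$ of the line $\eta_j=\eta_k=0$.
\item[(iii)] In the part of $\cW_k$ that belongs to no other layer, the $k$th wave, including its shocks, is given by (\ref{Psi}) and (\ref{single}). Almost everywhere it satisfies the simple wave relation (\ref{simple}), with the distortion (\ref{Lambda}). For continuous data, $R^k=\cR^k(\alpha_k)$.
\end{itemize}
\end{theorem}

The choice $\epsilon_j=1$ for $j>k$ and $\epsilon_j=0$ for $j<k$ gives the distortion (25) of \cite{CMP} when $N$ is odd. When $N$ is even, our expression has the opposite overall sign. Thus the formula found there for smooth waves belongs to one sector, where it remains valid after breaking on the branches selected by (\ref{single}). In passing from a sector to the next, $\Lambda_k$ changes by one term, which is proportional to $m_j$ and depends on $\alpha_k$ only through $R^k$.

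Estimate (\ref{decay}) gives the rate $|X|^{-1/2}$ inside $\cW_k$, in any closed cone that avoids the line $\eta_k=\kappa_k=0$. In the band $|\kappa_k|\le|t|^{2/3}$ around this line the rate is $|X|^{-1/3}$. Both rates are attained whenever $m_k\ne0$. The same exponents are known for scalar laws with a convex flux \cite{Lax} and with an inflection point \cite{Dafermos}. Here they occur in a single wave.

Finally, a classical solution preserves $\sup_y|R^k-\bar R^k|$. By (\ref{decay}) and Theorem \ref{th1}(iii), no nonconstant pulse remains classical over a whole open sector of the $(x,t)$-plane.

\section{Shock waves and an example: case $N=3$}\label{sec4}

Before turning to the example we check, for arbitrary $N$, that the shocks are admissible in the physical wedge. Let $\Gamma$ be the $y$-axis, let all the $I_k$ lie in $(0,\infty)$, and let $x,t\ge0$, $x+t>0$. The data need not be localized.

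By (\ref{zero}) and (\ref{trace}), every polynomial $f(\cdot,\alpha)$ has a zero $z_j$ in each $I_j$. If $(\zeta_0,\alpha)$ is a singular point in $S_k$, comparison of the two highest coefficients gives
\[
f(\zeta,\alpha)=(-1)^N(\zeta-\zeta_0)^2\prod_{j\ne k}(\zeta-z_j)\,\Big[x+t\Big(\zeta+2\zeta_0+\sum_{j\ne k}z_j\Big)\Big].
\]
Therefore $p=(-1)^kf(\cdot,\alpha)$ satisfies
\begin{equation}\label{convex}
p(\zeta)\ge c\,(x+t)(\zeta-\zeta_0)^2\quad\text{on }I_k .
\end{equation}
Take a second point $\tilde X=(x,\tilde y,t)$ with $\tilde y>y$, a singular point $(\tilde\zeta_0,\tilde\alpha)\in S_k$ for it, and the corresponding polynomial $\tilde p$. By (\ref{zero}), the difference of the potentials at two points of a line parallel to the $y$-axis is the increment of $y$ times some $g(\cdot\,;Z)$ with $Z^j\in I_j$. Hence
\begin{equation}\label{pp}
\tilde p-p=(\tilde y-y)\,G-(\tilde\alpha-\alpha)\,G_* ,
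\end{equation}
where $G=(-1)^kg(\cdot\,;Z)$ and $G_*=(-1)^kg(\cdot\,;Z_*)$. On $I_k$ both pass from negative to positive values, at simple zeros $z$ and $z_*$ respectively.

We claim that $\tilde\alpha\ge\alpha$. Suppose not, and put $v=(\tilde y-y)G$ and $v_*=(\alpha-\tilde\alpha)G_*$. The polynomial $p+v_*=\tilde p-v$ equals $(-1)^kf(\cdot,\tilde\alpha)$ at $X$, so it has a zero $\xi\in I_k$. There $v_*\le0\le v$, that is, $z\le\xi\le z_*$. In the same way $p+v=\tilde p-v_*$ has a zero in $I_k$, which gives $z_*\le z$. So $\xi=z=z_*$, and both $p$ and $\tilde p$ vanish at $\xi$. By (\ref{convex}) this is their multiple zero. But $\tilde p-p=v+v_*$ has a positive derivative at $\xi$, a contradiction.

Now divide (\ref{pp}) by $G_*/(\zeta-z_*)$. On $I_k$ this factor is bounded above and below by positive constants and has a bounded derivative. If $\tilde\zeta_0<\zeta_0$, we subtract the value of the resulting identity at $\tilde\zeta_0$ from its value at $\zeta_0$. Using (\ref{convex}) for $p$ and $\tilde p$, we obtain
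\[
c\,(x+t)(\zeta_0-\tilde\zeta_0)^2\le C(\tilde y-y)(\zeta_0-\tilde\zeta_0)-(\tilde\alpha-\alpha)(\zeta_0-\tilde\zeta_0).
\]
Since $\tilde\alpha\ge\alpha$, it follows that
\begin{equation}\label{oleinik}
\partial_yR^k\ge-\frac{C}{x+t}\qquad\text{in the wedge }x,t>0 .
\end{equation}
Thus $R^k$ has locally bounded variation in $y$ and can only jump upwards. The speed $-bR^k[x+(a+R^k)t]$ decreases with $R^k$ in this wedge, so the shocks are compressive. Inequality (\ref{oleinik}) is the Oleinik type condition which characterizes entropy solutions of genuinely nonlinear Temple systems in \cite{BG}. The opposite wedge is covered by the symmetry $X\to-X$.

As an example take $N=3$ and $\bar R=(1,2,3)$, so that $\bar a=\bar b=6$. The second wave is concentrated around the plane $\eta_2=y+12x+96t=0$. On this plane
\[
\eta_1=-6(x+9t),\qquad\eta_3=6(x+11t),\qquad\kappa_2=6(x+10t),
\]
and (\ref{Lambda}) reads
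\[
\Lambda_2=\frac{\zeta^2}{2}\left[\frac{3\,(\epsilon_1m_1-\Omega_1(\alpha))}{(\zeta-1)^2}-\frac{\epsilon_3m_3-\Omega_3(\alpha)}{(\zeta-3)^2}\right].
\]
Choose the discontinuous pulse $\cR=(4/3,\,12/5,\,4)$ on $[0,192]$. Then $(m_1,m_2,m_3)=(21,-8,15)$. At the edge $\alpha=0$, $\zeta=2$ of the pulse the distortion is $126\epsilon_1-30\epsilon_3$, and it takes four different values:
\begin{center}
\begin{tabular}{l|c|r}
sector & $(\epsilon_1,\epsilon_3)$ & $\Lambda_2(2,0)$\\ \hline
$x+9t>0,\quad x+11t>0$ & $(0,1)$ & $-30$\\
$x+9t<0,\quad x+11t>0$ & $(1,1)$ & $96$\\
$x+9t<0,\quad x+11t<0$ & $(1,0)$ & $126$\\
$x+9t>0,\quad x+11t<0$ & $(0,0)$ & $0$
\end{tabular}
\end{center}
The first row is the sector considered in \cite{CMP}. Since $m_2\ne0$, the amplitude of the second wave is exactly of order $|t|^{-1/3}$ in the band $|x+10t|\le|t|^{2/3}$. This band runs through the second and fourth sectors.

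\section{Conclusion}\label{sec5}

The generalized hodograph method describes the interaction of $N$ waves only while its equations have a single smooth branch. For the chromatography reduction of (\ref{hydro}) we have shown that one condition for each family, namely that a level set should cross a strip, selects a branch at every point of space. The result is a weak solution of both flows, which extends the classical one and depends continuously on the integrated data. It gives the emerging waves in all directions, with their distortion and their sharp rates of decay.

The construction has three limits. The ranges of the Riemann invariants must be disjoint, although no smallness or regularity is required. Uniqueness is proved within the class defined by the crossing condition, and the entropy inequality (\ref{oleinik}) is proved only for positive invariants in the wedge $x,t>0$ and its opposite. In the remaining directions we make no claim of entropy admissibility, which in general fails for nonconvex problems with several times \cite{DZ}. Finally, the argument uses the fact that the potential is a polynomial in $\zeta$. Whether a similar selection exists for the other hydrodynamic reductions of (\ref{hydro}) \cite{Pavlov,MAS} remains open.

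\end{document}
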